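\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cNa}{\mathcal{N}_{\mathrm{aff}}}
\newcommand{\flow}{\mathsf{U}_0\Gamma}
\newcommand{\cflow}{\widetilde{\mathsf{U}_0\Gamma}}
\newcommand{\bdry}{\partial_\infty\Gamma}

\begin{document}

\title[Affine Anosov representations: a short proof]{A short proof of the properness criterion for affine Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

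\begin{abstract}
Ghosh and Treib characterized the affine Anosov representations of a word hyperbolic group into $\SO^0(n+1,n)\ltimes\bR^{2n+1}$ as the proper affine actions whose linear part is Anosov with respect to the stabilizer of a maximal isotropic subspace. We give a short proof of their theorem. Invariant measures and Liv\v sic cohomology are replaced by a single time average, and Abels--Margulis--Soifer proximality is replaced by the triangle inequality on the boundary of the group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article gives an elementary proof of the theorem of Ghosh--Treib \cite{GT} which links the Anosov property to properness of affine actions.

Anosov representations are defined by a contraction property of bundles over a geodesic flow. They were introduced by Labourie \cite{Lab}, and Guichard--Wienhard \cite{GW} developed the theory for all word hyperbolic groups. Proper affine actions of non-abelian free groups go back to Margulis \cite{Mar}, who found them on $\bR^3$ and detected them with a signed length now called the Margulis invariant. Abels--Margulis--Soifer \cite{AMS02} later produced such actions with linear part in $\SO(n+1,n)$ for every odd $n$.

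The two subjects meet in the work of Goldman--Labourie--Margulis \cite{GLM}. For convex cocompact Fuchsian linear parts, they extended the Margulis invariant to the invariant probability measures of the geodesic flow, and proved that the action is proper exactly when this extension never vanishes. Danciger--Gu\'eritaud--Kassel \cite{DGK} found another approach in dimension three. Building on \cite{GLM} and on Goldman--Labourie \cite{GL}, Ghosh \cite{Gho17} described these three-dimensional actions by an Anosov type condition. Ghosh--Treib then defined affine Anosov representations in every odd dimension (see Definition \ref{def:affine}) and obtained the following result.

\begin{theorem}[{\cite[Theorem 0.1]{GT}}]\label{thm:main}
Let $\Gamma$ be a word hyperbolic group and let $\rho:\Gamma\to\SO^0(n+1,n)\ltimes\bR^{2n+1}$ be a homomorphism. The following are equivalent:
\begin{enumerate}[\rm(a)]
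\item $\rho$ is affine Anosov;
\item $\Gamma$ acts properly on $\bR^{2n+1}$ through $\rho$, and the linear part of $\rho$ is Anosov with respect to the stabilizer of a maximal isotropic subspace.
\end{enumerate}
\end{theorem}

In \cite{GT}, the implication (b)$\Rightarrow$(a) uses invariant measures, a lemma of \cite{GL} on Liv\v sic cohomology, a lemma of \cite{GLM} on commuting proper actions, and the connectedness of the flow space. The converse is proved there for non-elementary groups. It estimates Margulis invariants of closed orbits, and reduces to that case by the proximality theorem of Abels--Margulis--Soifer \cite{AMS95}, in the form given in \cite[Theorem 1.7]{GW}. Later criteria for other affine groups are also expressed through Margulis invariants of group elements. See Ghosh \cite{Gho23} and Bridgeman--Canary--Sambarino \cite[Proposition 6.6]{BCS}, both of which also report a criterion of Kassel--Smilga. The proof in \cite{BCS} again rests on the proximality theorem.

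The proof below needs none of these tools, because it works with segments of flow lines instead of closed orbits and measures. Let $s$ be an equivariant map from the flow space to affine space, and let $c_s(p,t)$ be the displacement of $s$ in the neutral direction along the segment from $p$ to $\phi_tp$. There are two observations.
\begin{itemize}
\item If the action is proper, then there is one time $T$ for which $c_s(\cdot,T)$ has no zero. The average of $s$ over time $T$ is then the section required by the definition of an affine Anosov representation.
\item There is a compact set $K$ in the flow space which is joined to each translate $\gamma K$ by a flow segment. If $\gamma$ does not move a given compact subset of affine space off itself, then $c_s$ is bounded on this segment. In the affine Anosov case this bounds the length of the segment, and so leaves finitely many choices for $\gamma$.
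\end{itemize}
The argument allows torsion and elementary groups. Its only inputs from the theory of hyperbolic groups are the existence of the flow space and the fact that an element of infinite order fixes two boundary points.

Several ingredients are borrowed. The function $c_s$ and the idea of a neutralised section come from \cite{GLM}, and Proposition \ref{prop:axes} is a version of \cite[Propositions 5.2 and 5.3]{GT}. We reprove it by the usual fixed point argument for invariant sections \cite{HPS}. Averaging along a flow to obtain a nowhere vanishing derivative is a classical device \cite{Ful}, and is also a standard route to the lemma of \cite{GL}. The existence of the set $K$ is a form of the familiar fact that any two elements of an infinite hyperbolic group lie near a common bi-infinite geodesic. The contribution of this article is to show that these elementary facts suffice.

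\section*{Organization of the paper}

Section \ref{sec:flow} recalls the flow space and constructs the set $K$ (Lemma \ref{lem:join}). Section \ref{sec:anosov} contains the definitions. In Section \ref{sec:deform} we attach an affine line to each flow line, assuming that the linear part is Anosov (Proposition \ref{prop:axes}). The two implications of Theorem \ref{thm:main} are proved in Section \ref{sec:proper}, as Theorems \ref{thm:ba} and \ref{thm:ab}. The appendix checks two routine points: the existence of a Lipschitz section, and the injectivity of the linear part.

\section{Gromov geodesic flow}\label{sec:flow}

Let $\Gamma$ be a word hyperbolic group with boundary $\bdry$. Put
\[
\cflow=\{(x,y)\in(\bdry)^2\mid x\neq y\}\times\bR,\qquad \phi_t(x,y,u)=(x,y,u+t).
\]
As in \cite{GT}, the definitions refer to the following structure, constructed by Gromov \cite[\S8.3]{Gro}; see also \cite{Cha} and \cite[Theorem 60]{Min}.
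\begin{enumerate}[(F1)]
\item The group $\Gamma$ acts properly and cocompactly on $\cflow$. This action commutes with $\phi_t$ and is the diagonal action on the first two coordinates.
\item The topology of $\cflow$ comes from a $\Gamma$-invariant metric $d$ for which the maps $\phi_t$ are Lipschitz, uniformly for $t$ in a bounded interval.\footnote{The uniformity is automatic. The Lipschitz constant of $\phi_t$ is lower semicontinuous and submultiplicative in $t$. By Baire's theorem it is bounded on some interval, and hence on every bounded interval.}
\end{enumerate}
The quotient $\flow=\Gamma\backslash\cflow$ is the \emph{flow space}. We fix a compact set $D\subset\cflow$ with $\Gamma D=\cflow$. An action of $\Gamma$ is called \emph{proper} if, for each compact set $B$, only finitely many $\gamma$ satisfy $\gamma B\cap B\neq\emptyset$.

If $\Gamma$ is finite, then $\cflow$ is empty. Both conditions of Theorem \ref{thm:main} then say only that $\rho$ is injective, since a finite group contains no non-trivial translation. So we assume that $\Gamma$ is infinite, and $\bdry$ has at least two points.

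\begin{lemma}\label{lem:join}
There is a compact set $K\subset\cflow$ with the following property: for every $\gamma\in\Gamma$ there are $p,q\in K$ and $t\in\bR$ such that $\gamma q=\phi_tp$.
\end{lemma}

\begin{proof}
Choose a metric $\delta$ on the compact space $\bdry$, and let $x_0,y_0$ realize its diameter $3r>0$. Set
\[
K=\{(x,y,0)\mid\delta(x,y)\geq r\}.
\]
It is enough to find $x,y$ with $\delta(x,y)\geq r$ and $\delta(\gamma x,\gamma y)\geq r$, for then we can take $q=(x,y,0)$ and $p=(\gamma x,\gamma y,0)$.

Suppose that there is no such pair. Then $\delta(\gamma x_0,\gamma y_0)<r$. Every point $z$ is at distance at least $r$ from $x_0$ or from $y_0$, so $\gamma z$ is at distance less than $r$ from $\gamma x_0$ or from $\gamma y_0$. Since $\gamma$ is surjective, any two points of $\bdry$ are at distance less than $3r$. This contradicts $\delta(x_0,y_0)=3r$.
\end{proof}

\section{Anosov and affine Anosov representations}\label{sec:anosov}

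We now recall the definitions of \cite[Sections 3 and 4]{GT}. We state them on $\cflow$, where a section of a flat bundle over $\flow$ becomes a continuous equivariant map. The section is parallel along flow lines when this map is $\phi$-invariant, and it is H\"older when this map is H\"older on compact sets.

Let $n\geq1$, and let $V=\bR^{2n+1}$ carry the form $b$ with matrix
\[
\begin{pmatrix}&&I_n\\&1&\\I_n&&\end{pmatrix}.
\]
Write $G=\SO^0(n+1,n)$, and write $E$ for $V$ regarded as an affine space. The letter $L$ denotes linear parts, both of affine maps and of affine subspaces. Throughout, $\rho:\Gamma\to G\ltimes V$ is a homomorphism and $\varrho=L\circ\rho$. Equivariance refers to $\rho$ for affine objects and to $\varrho$ for linear ones.

Let $\cN$ be the space of orthogonal complements of maximal isotropic subspaces of $V$. These are the subspaces of type $(n,1,0)$ of \cite{GT}. Taking complements identifies $\cN$ with $G/P$, where $P$ is the stabilizer of a maximal isotropic subspace. Let $\cNa$ be the space of affine subspaces $A\subset E$ with $LA\in\cN$. It is the quotient of $G\ltimes V$ by a pseudoparabolic subgroup in the sense of \cite{GT}.

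Two elements $W^\pm\in\cN$ are \emph{transverse} if $V=W^+\oplus(W^-)^\perp$, and two elements of $\cNa$ are transverse if their linear parts are. The transverse pairs in $\cN$ form the $G$-orbit of
\[
W_0^+=\mathrm{span}(e_1,\dots,e_{n+1}),\qquad W_0^-=\mathrm{span}(e_{n+1},\dots,e_{2n+1}).
\]
An element of $G$ preserving this pair has block form $\mathrm{diag}(M,\pm1,(M^t)^{-1})$, and the sign is $+$ because the determinant is $1$. Hence
\[
\nu(gW_0^+,gW_0^-)=ge_{n+1}
\]
is a well-defined, continuous and $G$-equivariant choice of a unit vector spanning $W^+\cap W^-$. This is the \emph{neutral section}. It agrees with that of \cite{GT} up to a global sign, which plays no role.

We also need the tangent spaces of $\cN$ and $\cNa$. View the Lie algebra of $G\ltimes V$ as a space of affine vector fields. Such a field is tangent to the stabilizer of $A\in\cNa$ exactly when its values along $A$ lie in $W=LA$. Restricting fields and reducing them modulo $W$ therefore gives equivariant identifications
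\begin{align*}
\sT_W\cN&=\{\,Y|_W \bmod W\ \mid\ Y\in\mathfrak{so}(V,b)\}\subset\mathrm{Hom}(W,V/W),\\
\sT_A\cNa&=\{\,h:A\to V/W\text{ affine}\ \mid\ Lh\in\sT_W\cN\}.
\end{align*}

Let $F$ be a $\Gamma$-equivariant vector bundle over $\cflow$ which is constant along flow lines, so that $F_{\phi_tp}=F_p$. Give it a continuous $\Gamma$-invariant family of norms $\|\cdot\|_p$. We call $F$ \emph{contracted} if there are $C,a>0$ such that
\begin{equation}\label{eq:contract}
\|v\|_{\phi_tp}\leq Ce^{-at}\|v\|_p\qquad\text{for all }p\in\cflow,\ v\in F_p,\ t\geq0,
\end{equation}
and \emph{dilated} if the same holds with $\phi_{-t}$ in place of $\phi_t$. By cocompactness, these properties do not depend on the norms.

\begin{definition}
An \emph{Anosov section} for $\varrho$ is a continuous, equivariant, $\phi$-invariant map $p\mapsto(W_p^+,W_p^-)$ from $\cflow$ to the transverse pairs in $\cN$, such that $\sT_{W^+}\cN$ is contracted and $\sT_{W^-}\cN$ is dilated. We say that $\varrho$ is \emph{Anosov} (with respect to $P$) if it is injective and has an Anosov section.
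\end{definition}

An \emph{affine Anosov section} $p\mapsto(A_p^+,A_p^-)$ for $\rho$ is defined in the same way, with $\cNa$ in place of $\cN$. Given a section of either kind, we write $\nu_p=\nu(W_p^+,W_p^-)$, where $W_p^\pm=LA_p^\pm$ in the affine case. Thus
\[
\nu_{\gamma p}=\varrho(\gamma)\nu_p,\qquad\nu_{\phi_tp}=\nu_p .
\]

\begin{definition}[{\cite[Definition 4.4]{GT}}]\label{def:affine}
The homomorphism $\rho$ is \emph{affine Anosov} if it is injective and
\begin{enumerate}
\item it has an affine Anosov section;
\item there is a H\"older equivariant map $\tau:\cflow\to E$ whose derivative $\nabla_\phi\tau(p)=\frac{d}{dt}\big|_{t=0}\tau(\phi_tp)$ exists and satisfies
\[
b(\nabla_\phi\tau(p)\mid\nu_p)\neq0\qquad\text{for all }p\in\cflow.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:quot}
\begin{enumerate}[\rm(i)]
\item The linear part of an affine Anosov section is an Anosov section.
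\item For an Anosov section, $V/W^+$ is contracted and $V/W^-$ is dilated.
\end{enumerate}
\end{lemma}

\begin{proof}
The estimate \eqref{eq:contract} passes to quotient norms. So contraction and dilation are inherited under equivariant surjective bundle maps which are constant along flow lines. For (i), use the map $h\mapsto Lh$. For (ii), use the map
\begin{equation}\label{eq:eval}
\sT_{W_p^\pm}\cN\to V/W_p^\pm,\qquad k\mapsto k(\nu_p).
\end{equation}
It is surjective: given $u\in V$, the map $x\mapsto b(x\mid\nu_p)u-b(x\mid u)\nu_p$ belongs to $\mathfrak{so}(V,b)$ and sends $\nu_p$ to $u$ modulo $W_p^\pm$.
\end{proof}

\section{Affine deformations of Anosov representations}\label{sec:deform}

In this section $\varrho$ has an Anosov section $(W^+,W^-)$, and we show that it lifts to an affine one. For a continuous equivariant map $s:\cflow\to E$, define
\[
c_s(p,t)=b\big(s(\phi_tp)-s(p)\mid\nu_p\big).
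\]
This function is continuous and $\Gamma$-invariant in $p$, and it satisfies
\begin{equation}\label{eq:cocycle}
c_s(p,t+u)=c_s(p,t)+c_s(\phi_tp,u).
\end{equation}

\begin{proposition}\label{prop:axes}
Let $s:\cflow\to E$ be continuous and equivariant. Then $\rho$ has an affine Anosov section with linear part $(W^+,W^-)$, and there is a continuous equivariant map $f:\cflow\to E$ such that
\begin{equation}\label{eq:neutral}
f(\phi_tp)=f(p)+c_s(p,t)\,\nu_p\qquad\text{for all }p,t.
\end{equation}
\end{proposition}

\begin{proof}
Give $V/W^+$ the quotient norms induced by \eqref{eq:eval}. Then $\sT_{W^+}\cN$ and $V/W^+$ satisfy \eqref{eq:contract} with the same constants $C,a$.

\emph{The subspaces.} Let $\mathcal S$ be the set of continuous equivariant maps $A:\cflow\to\cNa$ with $LA_p=W_p^+$. It contains $p\mapsto s(p)+W_p^+$. The difference of two of its elements is a section of $V/W^+$, and $\mathcal S$ is complete for the distance $\sup_p\|A_p-A'_p\|_p$. The commuting maps $\Phi_t:\mathcal S\to\mathcal S$ given by $(\Phi_tA)_p=A_{\phi_{-t}p}$ are $Ce^{-at}$-Lipschitz for $t\geq0$. So one of them is a strict contraction. Its unique fixed point $A^+$ is fixed by every $\Phi_t$, which means that $A^+$ is $\phi$-invariant. Reversing time gives $A^-$ with linear part $W^-$.

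\emph{The map $f$.} By transversality, $A_p^+\cap A_p^-$ is an affine line with direction $\nu_p$. Let $f(p)$ be its unique point with $b(f(p)-s(p)\mid\nu_p)=0$. Then $f$ is continuous and equivariant. The points $f(\phi_tp)$ and $f(p)$ lie on the same line, so they differ by a multiple of $\nu_p$. Pairing with $\nu_p$ gives \eqref{eq:neutral}.

\emph{Contraction.} On $\sT_{A_p^+}\cNa$ use the norm $\|h\|_p=\|Lh\|_p+\|h(f(p))\|_p$. By \eqref{eq:neutral},
\[
h(f(\phi_tp))=h(f(p))+c_s(p,t)\,Lh(\nu_p),
\]
and therefore, for $t\geq0$,
\[
\|h\|_{\phi_tp}\leq Ce^{-at}\big(1+|c_s(p,t)|\big)\|h\|_p .
\]
By \eqref{eq:cocycle} we have $|c_s(p,t)|\leq M(1+t)$, where $M$ is the maximum of $|c_s|$ on $D\times[0,1]$. Hence $\sT_{A^+}\cNa$ is contracted, with exponent $a/2$. Reversing time shows that $\sT_{A^-}\cNa$ is dilated.
\end{proof}

\section{Proper actions and affine Anosov representations}\label{sec:proper}

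We can now prove the two implications of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:ba}
If $\varrho$ is Anosov and $\Gamma$ acts properly on $E$, then $\rho$ is affine Anosov.
\end{theorem}

\begin{proof}
Since $\varrho$ is injective, so is $\rho$. By Lemma \ref{lem:section} there is an equivariant map $s:\cflow\to E$ which is Lipschitz on compact sets. Proposition \ref{prop:axes} gives condition (1) of Definition \ref{def:affine}, together with a map $f$ satisfying \eqref{eq:neutral}.

By properness, the set
\[
S=\{\gamma\in\Gamma\mid\rho(\gamma)f(D)\cap f(D)\neq\emptyset\}
\]
is finite. So $SD$ is compact, and we can choose $T>0$ with $\phi_TD\cap SD=\emptyset$. We claim that
\begin{equation}\label{eq:T}
c_s(p,T)\neq0\qquad\text{for all }p\in\cflow .
\end{equation}
By invariance it suffices to consider $p\in D$. Write $\phi_Tp=\gamma q$ with $q\in D$. If $c_s(p,T)=0$, then $f(p)=f(\phi_Tp)=\rho(\gamma)f(q)$ by \eqref{eq:neutral}. Thus $\gamma\in S$, contrary to the choice of $T$.

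Now set
\[
\tau(p)=\frac1T\int_0^Ts(\phi_tp)\,dt .
\]
This map is equivariant, since affine maps preserve averages. By (F2) it is Lipschitz on compact sets, hence H\"older. Its derivative along the flow is $\nabla_\phi\tau(p)=\frac1T\big(s(\phi_Tp)-s(p)\big)$, so
\[
b(\nabla_\phi\tau(p)\mid\nu_p)=\frac{c_s(p,T)}{T}\neq0 .
\]
This is condition (2).
\end{proof}

\begin{theorem}\label{thm:ab}
If $\rho$ is affine Anosov, then $\varrho$ is Anosov and $\Gamma$ acts properly on $E$.
\end{theorem}

\begin{proof}
The linear part $\varrho$ has an Anosov section by Lemma \ref{lem:quot}(i), and it is injective by Lemma \ref{lem:inj}.

Let $\tau$ be as in Definition \ref{def:affine}. For each $p$, the function $t\mapsto c_\tau(p,t)$ has nowhere vanishing derivative, so it is strictly monotone by Rolle's theorem. In particular $c_\tau(p,1)\neq0$, and cocompactness gives $m>0$ with $|c_\tau(p,1)|\geq m$ for all $p$. By \eqref{eq:cocycle}, each of these monotone functions changes by at least $m$ over every interval of length one. Hence
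\begin{equation}\label{eq:growth}
|c_\tau(p,t)|\geq m(|t|-1)\qquad\text{for all }p,t.
\end{equation}

Let $B\subset E$ be compact and non-empty, let $K$ be given by Lemma \ref{lem:join}, and put
\[
R=\max\big\{\,|b(\tau(p)-x\mid\nu_p)|\ :\ p\in K,\ x\in B\,\big\}.
\]
Suppose that $\rho(\gamma)x=y$ with $x,y\in B$. Choose $p,q\in K$ and $t\in\bR$ with $\gamma q=\phi_tp$. Then $\nu_p=\varrho(\gamma)\nu_q$ and $\tau(\phi_tp)-y=\varrho(\gamma)(\tau(q)-x)$. As $\varrho(\gamma)$ preserves $b$, we obtain
\[
c_\tau(p,t)=b(\tau(q)-x\mid\nu_q)-b(\tau(p)-y\mid\nu_p).
\]
So $|c_\tau(p,t)|\leq2R$, and \eqref{eq:growth} gives $|t|\leq t_0:=1+2R/m$. Thus $\gamma K$ meets the compact set $\bigcup_{|t|\leq t_0}\phi_tK$, which does not depend on $\gamma$. By (F1), only finitely many $\gamma$ have this property.
\end{proof}

\begin{remark}
The two proofs also give a criterion in finite time. If $\varrho$ is Anosov and $s$ is as in Lemma \ref{lem:section}, then the action on $E$ is proper if and only if \eqref{eq:T} holds for some $T>0$. Neither proof compares the signs of $c_s$ on different flow lines. This is why connectedness of $\flow$, which fails for $\Gamma=\mathbb Z$, is not needed.
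\end{remark}

\section{Appendix}

\subsection{A Lipschitz section}

The section used in Theorem \ref{thm:ba} need not be differentiable along flow lines, because the time average provides that. An ordinary partition of unity is therefore enough.

\begin{lemma}\label{lem:section}
There is an equivariant map $s:\cflow\to E$ which is Lipschitz on compact sets.
\end{lemma}

\begin{proof}
Since $\cflow$ is locally compact, the Lipschitz function $\theta(p)=\max\{0,\epsilon-d(p,D)\}$ has compact support for small $\epsilon>0$. Define
\[
s(p)=\frac{\sum_{\gamma\in\Gamma}\theta(\gamma^{-1}p)\,\rho(\gamma)(0)}{\sum_{\gamma\in\Gamma}\theta(\gamma^{-1}p)} .
\]
The denominator is at least $\epsilon$, because $\Gamma D=\cflow$. By (F1), only finitely many terms are non-zero on a given compact set, and by (F2) each of them is Lipschitz. Finally, $s$ is equivariant because affine maps preserve barycenters.
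\end{proof}

\subsection{Injectivity of the linear part}

The next lemma is needed only because injectivity is part of the definitions.

\begin{lemma}\label{lem:inj}
If $\rho$ is injective and $\varrho$ has an Anosov section, then $\varrho$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\gamma\neq1$ and $\varrho(\gamma)=1$. Then $\rho(\gamma)$ is a non-trivial translation, so $\gamma$ has infinite order and fixes two points of $\bdry$ \cite[Proposition 4.2]{KB}. Hence $\gamma p=\phi_Tp$ for some $p$ and $T$, and $T\neq0$ by (F1). Replacing $\gamma$ by its inverse if necessary, we may assume that $T>0$. As $\varrho(\gamma)=1$, invariance of the norms gives
\[
\|v\|_{\phi_{jT}p}=\|v\|_{\gamma^jp}=\|v\|_p
\]
for all $v\in\sT_{W_p^+}\cN$ and $j\geq1$. This contradicts \eqref{eq:contract}.
\end{proof}

\begin{thebibliography}{AMS02}

\bibitem[AMS95]{AMS95}
H.~Abels, G.~A. Margulis and G.~A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

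\bibitem[AMS02]{AMS02}
H.~Abels, G.~A. Margulis and G.~A. Soifer, \emph{On the Zariski closure of the linear part of a properly discontinuous group of affine transformations}, J. Differential Geom. \textbf{60} (2002), 315--344.

\bibitem[BCS26]{BCS}
M.~Bridgeman, R.~Canary and A.~Sambarino, \emph{Bending, entropy and proper affine actions of surface groups}, arXiv:2602.20146.

\bibitem[Cha94]{Cha}
C.~Champetier, \emph{Petite simplification dans les groupes hyperboliques}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{3} (1994), 161--221.

\bibitem[DGK16]{DGK}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Geometry and topology of complete Lorentz spacetimes of constant curvature}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 1--56.

\bibitem[Ful65]{Ful}
F.~B. Fuller, \emph{On the surface of section and periodic trajectories}, Amer. J. Math. \textbf{87} (1965), 473--480.

\bibitem[Gho17]{Gho17}
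S.~Ghosh, \emph{Anosov structures on Margulis spacetimes}, Groups Geom. Dyn. \textbf{11} (2017), 739--775.

\bibitem[Gho23]{Gho23}
S.~Ghosh, \emph{Deformation of Fuchsian representations and proper affine actions}, arXiv:2312.16655.

\bibitem[GL12]{GL}
W.~M. Goldman and F.~Labourie, \emph{Geodesics in Margulis spacetimes}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 643--651.

\bibitem[GLM09]{GLM}
W.~M. Goldman, F.~Labourie and G.~Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. (2) \textbf{170} (2009), 1051--1083.

\bibitem[Gro87]{Gro}
M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Math. Sci. Res. Inst. Publ. 8, Springer, 1987, 75--263.

\bibitem[GT17]{GT}
S.~Ghosh and N.~Treib, \emph{Affine Anosov representations and proper actions}, arXiv:1711.09712.

\bibitem[GW12]{GW}
O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

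\bibitem[HPS77]{HPS}
M.~W. Hirsch, C.~C. Pugh and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[KB02]{KB}
I.~Kapovich and N.~Benakli, \emph{Boundaries of hyperbolic groups}, in: Combinatorial and geometric group theory, Contemp. Math. 296, Amer. Math. Soc., 2002, 39--93.

\bibitem[Lab06]{Lab}
F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[Mar83]{Mar}
G.~A. Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR \textbf{272} (1983), 785--788.

\bibitem[Min05]{Min}
I.~Mineyev, \emph{Flows and joins of metric spaces}, Geom. Topol. \textbf{9} (2005), 403--482.

\end{thebibliography}

\end{document}
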